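# A short proof of the Fiori–Jaskari bound in the prime number theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiori and Jaskari proved an explicit prime number theorem with an error term of Vinogradov–Korobov type. We give a short proof of their theorem, including every tabulated constant. We use the same zero-free region and a zero-density estimate with slightly weaker constants. The sum over zeros is bounded by one exponential integral, and the exponent comes from the inequality of arithmetic and geometric means. The only numerical work is to evaluate elementary functions at individual points.

## 1. Introduction

Let $E(x)=|\psi(x)-x|/x$. Throughout, $X=\log x$, $\ell=\log X$ and $c=1/53.989$. Put

$$D=\Big(\frac{5^6c^3}{2^23^4}\Big)^{1/5}=\frac52\Big(\frac53\Big)^{1/5}\Big(\frac{2000}{161967}\Big)^{3/5}=0.1982767\ldots,$$

$$R(X)=DX^{3/5}\ell^{-1/5},\qquad W(X)=R(X)\Big(1+\frac{\log\ell}{15\ell}\Big).$$

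**Theorem 1** (Fiori–Jaskari [7, Theorem 1.1]). *For every pair $(X_0,L)$ in Tables 1 and 2 below,*

$$E(x)<L\,e^{-W(X)}\qquad\text{for all }X\ge X_0 .$$

*In particular, $E(x)<0.239\,e^{-W(X)}$ for all $x\ge e^3$.*

The two tables contain every pair asserted in that theorem, up to $X_0=10^{15}$.

### Previous work

Define

$$v(u)=c\,u^{-2/3}(\log u)^{-1/3},\qquad \omega(X)=\min_{u>1}\big(u+Xv(u)\big).$$

Ingham [9] showed that a zero-free region of width $v(\log t)$ gives $E\ll e^{-(1/2-\varepsilon)\omega}$. Pintz [14] improved this to $e^{-(1-\varepsilon)\omega}$ by using zero density. Platt and Trudgian [15] made his method explicit for the classical region.

Johnston and Yang [11] proved
$$E\le0.026X^{1.801}\exp(-0.1853X^{3/5}\ell^{-1/5})\qquad(x\ge23).$$
Johnston [10] obtained non-explicit bounds of the shape $\omega^{O(1)}\exp(-\omega+O(\omega^2/X))$. See Broucke [4] and Bellotti [2] for further non-explicit refinements.

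The only proof of Theorem 1 that I know is the original one. It has the following steps.

- The zeros are split into three regions, treated by sums over computed zeros, incomplete gamma functions and Laplace's method.
- The saddle points are located by a fixed-point iteration.
- Interval arithmetic covers $10^4\le X\le10^{15}$.
- For larger $X$, a computer determines the sign of an expression with 4454 terms.

### What is new

The following theorem, proved in Sections 3–5, replaces all of those steps.

**Theorem 2.** *Let $X\ge10^8$, and put*

$$\Delta(X,w)=\log(15w^3)+\frac{9w^2}{4X},\qquad G(X)=\omega(X)-W(X)-\Delta(X,\omega(X)).$$

*Then:*

1. $E(x)<15\,\omega^3\exp\big(-\omega+\tfrac{9\omega^2}{4X}\big)=e^{-G(X)}e^{-W(X)}$.
2. *$G$ is increasing.*
3. *$G>2R/(3\ell)$. Hence $E(x)<\exp\big(-R\,\big(1+\frac{\log\ell+10}{15\ell}\big)\big)$.*

There are two simplifications. First, we do not split the zeros into regions. We count them by the size of their contribution and integrate once. Second, we do not approximate the minimiser defining $\omega$ as a function of $X$. We write $X$ and $\omega$ exactly as functions of the minimiser.

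The truncation height $T=e^\omega$ is taken from [11]. Part 1 is an explicit bound of the shape found in [10]. Partial summation against a density estimate is standard and appears in other variables in [2, 7, 8].

For $X\le2\cdot10^8$ we argue as [7] does in its lower range, by quoting earlier bounds for $\psi$. We do not use the zero-free half-plane announced in [13], and we do not treat the separate conditional result [7, Theorem 1.2].

## 2. Quoted results

Write $\rho=\beta+i\gamma$ for the nontrivial zeros of $\zeta$, counted with multiplicity. They all have $|\gamma|>14$. Let $N(\sigma,T)$ count those with $\beta\ge\sigma$ and $0<\gamma\le T$. Theorem 2 uses three published results.

**(Z) Zero-free region** [1, Theorem 1.2]. Every zero with $\gamma>0$ satisfies $1-\beta\ge v(\log\gamma)$.

**(P) Truncated explicit formula** [6, Theorem 1.2]. If $X\ge40$ and $\max(51,X)<T<(\sqrt x-2)/2$, then

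$$\Big|\psi(x)-x+\sum_{|\gamma|\le T}\frac{x^\rho}{\rho}\Big|\le 5.03\,\frac{xX}{T}.$$

**(N) Zero density** ([12], as updated in [8, Corollary 2.9]). For $2/3\le\sigma\le1$ and $T\ge3\cdot10^{12}$,

$$N(\sigma,T)\le17.42\,T^{8(1-\sigma)/3}(\log T)^{5-2\sigma}+5.3(\log T)^2 .$$

Here we have rounded up the uniform constants $17.4194$ and $5.2954$ for that result, which are recorded in [7, §2.4].

We use (N) in the form

$$N(1-\delta,e^U)\le17.5\,U^3e^{3\delta U}\qquad(U\ge100,\ \delta\ge0).\tag{1}$$

For $\delta\le1/3$ this follows from (N), because $U^2\le e^{U/3}$ and $5.3U^2\le0.053U^3$. For $\delta>1/3$ it follows from the classical bound $T\log T$ for the number of all zeros with $0<\gamma\le T$. Thus (1) covers the whole critical strip, which is why no splitting will be needed.

Three more published bounds are used, only in Section 6 and only for $X\le 2\cdot10^8$.

- **(B)** [5, Theorem 2]: $E(x)\le0.94\,x^{-1/2}$ for $11<x\le10^{19}$.
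- **(C)** [3, Table 8]: $E(x)\le2\cdot10^{-8}$ for $X\ge43$.
- **(F)** [8, Corollary 1.4]: $E(x)<9.22022\,X^{3/2}\exp(-0.8476836\sqrt X)$ for $x>2$.

## 3. The exponent

For $s>0$ define the increasing functions

$$\xi(s)=\frac{3s^{4/3}e^{5s/3}}{c\,(2s+1)},\qquad \Omega(s)=\frac{5s+1}{2s+1}\,e^s .$$

**Lemma 3.** *Let $X\ge10^8$ and write $X=\xi(s)$. Then $\omega(X)=\Omega(s)$, and*

$$\max(7000,X^{3/7})<\omega<X^{3/5}/5<X/7000,\tag{2}$$

$$\omega\ge W+\frac{4R}{5\ell},\tag{3}$$

$$\frac35\Big(1-\frac1{2\ell}\Big)\omega\le X\omega'(X)\le\frac35\,\omega.\tag{4}$$

*Proof.* The function $\log v$ is strictly convex, so $u+Xv(u)$ is strictly convex. It tends to infinity at both ends of $(1,\infty)$. Its derivative vanishes at $u=e^s$ exactly when

$$Xv(u)=\frac{3s}{2s+1}\,u .$$

This equation says that $X=\xi(s)$, and it gives $\omega=\Omega(s)$.

Since $\xi(8)<9.5\cdot10^7$, we have $s>8$. Taking logarithms in $X=\xi(s)$ gives

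$$3\ell=5s+\log s+\kappa,\qquad \kappa=3\log\frac{3s}{c(2s+1)}\in(13,\,13.2).$$

As $\log s+13.2<2s$, it follows that $s>3\ell/7$. Hence $\log s>\log\ell-1$, and so

$$5s<3\ell-\log\ell-12.\tag{5}$$

For (2), note that $\omega>\Omega(8)>7000$ and

$$X^{3/7}<e^s<\omega<\tfrac52e^s<\tfrac52e^{-13/5}X^{3/5}<X^{3/5}/5 .$$

The last inequality in (2) holds because $X^{2/5}>1584$.

For (3), apply the AM–GM inequality to two copies of $u/2$ and three copies of $Xv(u)/3$. Since $u^2v(u)^3=c^3/s$, we get

$$\omega\ge5\Big(\frac{c^3X^3}{108\,s}\Big)^{1/5}=R\Big(\frac{5s}{3\ell}\Big)^{-1/5}.$$

By (5) and the inequality $(1-z)^{-1/5}\ge1+z/5$,

$$\omega\ge R\Big(1+\frac{\log\ell+12}{15\ell}\Big)=W+\frac{4R}{5\ell}.$$

This is where both $D$ and the term $\log\ell/(15\ell)$ come from.

For (4), differentiate $\omega=u+Xv(u)$ with respect to $X$. The terms involving $du/dX$ cancel at the minimiser. Thus

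$$X\omega'=Xv(u)=\frac35\Big(1-\frac1{5s+1}\Big)\omega,$$

and $5s+1>2\ell$. ∎

## 4. The sum over zeros

We prove part 1 of Theorem 2. Let $\mathcal Z$ be the multiset of zeros with $0<\gamma\le e^\omega$, and put

$$\phi(\rho)=(1-\beta)X+\log\gamma,\qquad\text{so that}\qquad x^{\beta-1}/\gamma=e^{-\phi(\rho)}.$$

By (Z) and the definition of $\omega$, we have $\phi(\rho)\ge\omega$. Therefore

$$\sum_{\rho\in\mathcal Z}\frac{x^{\beta-1}}\gamma=e^{-\omega}\int_0^\infty n(t)e^{-t}\,dt,\qquad n(t)=\#\{\rho\in\mathcal Z:\phi(\rho)\le\omega+t\}.\tag{6}$$

The function $v$ decreases, and $uv(u)$ increases for $u>e$. Also $\omega/2+Xv(\omega/2)\ge\omega$. So every $\rho\in\mathcal Z$ satisfies

$$(1-\beta)X\ge Xv(\omega)\ge\tfrac12Xv(\omega/2)\ge\omega/4 .$$

A zero counted by $n(t)$ therefore has

$$1-\beta\le\frac{\omega+t}X,\qquad \log\gamma\le U:=\min\big(\omega,\tfrac34\omega+t\big).$$

We have

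$$U^3\le(\tfrac34\omega)^3e^{4t/\omega},\qquad (\omega+t)U\le\omega(\tfrac34\omega+t)+t\omega .$$

Hence (1) gives

$$n(t)\le17.5\cdot\frac{27}{64}\,\omega^3\exp\Big(\frac{9\omega^2}{4X}+\Big(\frac4\omega+\frac{6\omega}X\Big)t\Big).$$

By (2), the coefficient of $t$ is less than $1/700$. Since $17.5\cdot\frac{27}{64}\cdot\frac{700}{699}<7.4$, formula (6) yields

$$\sum_{\rho\in\mathcal Z}\frac{x^{\beta-1}}\gamma<7.4\,\omega^3\exp\Big(-\omega+\frac{9\omega^2}{4X}\Big).$$

By (2) again, $T=e^\omega$ is admissible in (P), and $5.03X<0.2X^{9/7}<0.2\,\omega^3$. Pairing conjugate zeros, we obtain

$$E(x)\le2\sum_{\rho\in\mathcal Z}\frac{x^{\beta-1}}\gamma+5.03Xe^{-\omega}<15\,\omega^3\exp\Big(-\omega+\frac{9\omega^2}{4X}\Big).\qquad∎$$

## 5. Monotonicity

For $X\ge3$ we have $W\le1.025R$, because $(\log\ell)/\ell\le1/e$. Also

$$\frac{XW'}W=\frac35-\frac1{5\ell}+\frac{1-\log\ell}{\ell(15\ell+\log\ell)}.$$

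The last term has absolute value at most $1/(15\ell)$. Thus

$$\frac35-\frac4{15\ell}\le\frac{XW'}W\le\frac35\qquad(X\ge3).\tag{7}$$

*Proof of Theorem 2, part 2.* Let $X\ge10^8$, so that $\ell>18$. By (3) we have $\omega\ge W(1+\frac3{4\ell})$, and hence $W\le\omega(1-0.7/\ell)$. Now (4) and (7) give

$$X(\omega-W)'\ge\frac35\,\omega\,\frac{0.7-0.5}{\ell}=0.12\,\frac\omega\ell .$$

On the other hand, (4) and (2) give

$$X\frac{d}{dX}\Delta(X,\omega(X))\le\frac95+\frac{9\omega^2}{20X}\le2\omega X^{-2/5}<0.03\,\frac\omega\ell .$$

So $G'>0$. ∎

*Proof of Theorem 2, part 3.* By (2),

$$\Delta(X,\omega)<2\ell+0.09X^{1/5}<\frac{2R}{15\ell}.$$

For the second inequality, the middle expression is below $41$ at $X=10^8$, while the right side is above $50$. Their ratio decreases, because $\ell^{11/5}X^{-3/5}$ and $\ell^{6/5}X^{-2/5}$ both decrease. Combining this with (3) gives $G>2R/(3\ell)$. ∎

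## 6. Proof of Theorem 1

It remains to read off the constants. Each numerical entry below is a bound for an elementary expression at one point, rounded in the indicated direction. A ten-digit calculator suffices to check them.

### Large $X$

Suppose that $X_0\ge10^8$, $\xi(s_0)\le X_0$ and $7000\le w\le\Omega(s_0)$. Then $w\le\omega(X_0)$ by Lemma 3. The function $y\mapsto y-\Delta(X_0,y)$ increases on $[7000,X_0/7000]$. So Theorem 2 gives

$$E(x)e^{W(X)}<e^{-g}\quad\text{for all }X\ge X_0,\qquad g=w-W(X_0)-\Delta(X_0,w).$$

Every row of Table 1 satisfies these hypotheses and has $g\ge-\log L$. The first row is auxiliary and does not appear in [7].

**Table 1.**

| $X_0$ | $L$ | $s_0$ | $w$ | $W(X_0)\le$ | $\Delta\le$ | $g\ge$ | $-\log L\le$ |
|---|---|---|---|---|---|---|---|
| $2\cdot10^8$ | $e^{-400}$ | 8.439 | 11171 | 10619 | 33 | 519 | 400 |
| $10^9$ | $3.366\cdot10^{-558}$ | 9.380835 | 28747.13 | 27428.04 | 35.37 | 1283.72 | 1283.63 |
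| $10^{10}$ | $1.852\cdot10^{-1957}$ | 10.73164 | 111397 | 106846 | 41 | 4510 | 4506 |
| $10^{11}$ | $9.213\cdot10^{-6895}$ | 12.08641 | 433036 | 417090 | 46 | 15900 | 15875 |
| $10^{12}$ | $3.351\cdot10^{-24495}$ | 13.44426 | 1687570 | 1631010 | 53 | 56507 | 56401 |
| $10^{13}$ | $6.989\cdot10^{-87801}$ | 14.80455 | 6589800 | 6387300 | 60 | 202440 | 202168 |
| $10^{14}$ | $9.264\cdot10^{-317264}$ | 16.16684 | 25776300 | 25044500 | 69 | 731731 | 730526 |
| $10^{15}$ | $1.149\cdot10^{-1154556}$ | 17.53079 | 100966000 | 98304000 | 81 | 2661919 | 2658464 |

### The range $1300\le X\le2\cdot10^8$

By (F),

$$Ee^W<k(X):=9.22022\,X^{3/2}\exp\big(W(X)-0.8476836\sqrt X\big).$$

By (7), $W/\sqrt X$ increases in this range. It is below $0.63$ at $2.5\cdot10^7$ and below $0.76$ at $2\cdot10^8$.

On $[2.5\cdot10^7,\,2\cdot10^8]$ we therefore have $\log k<31-0.087\cdot5000<-400$. Together with the first row of Table 1, this gives

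$$Ee^W<e^{-400}<10^{-173}\qquad(X\ge2.5\cdot10^7).\tag{8}$$

On $[1300,\,2.5\cdot10^7]$ the function $k$ decreases, because (7) gives

$$Xk'/k\le1.5+(0.6\cdot0.63-0.4238)\sqrt X<0 .$$

Since $k(10^6)>e^{-400}$, it follows that

$$Ee^W<k(X_0)\qquad(X\ge X_0,\ \ 1300\le X_0\le10^6).\tag{9}$$

### The range $4\le X\le1300$

The function $W$ increases, and $W(1300)<10.056$. So (C) gives $Ee^W<0.00047$ on $[43,1300]$. Also $k(1300)<0.00054$.

On $[4,43]$, (B) gives $Ee^W\le0.94\,e^{W-X/2}$. This bound decreases, since $W'\le3W/(5X)<1/2$. Hence

$$Ee^W\le\max\big(0.94\,e^{W(X_0)-X_0/2},\ 0.00054\big)\qquad(X\ge X_0,\ \ 4\le X_0\le20).\tag{10}$$

### The range $3\le X\le4$

On $e^3\le x<23$ we have $\psi(x)=\log232792560=19.26565\ldots$. Thus $E<0.16237$. Since $W(\log23)<0.3863$, we get $Ee^W<0.23894$.

On $23\le x<37$, the function $\psi$ jumps at $23,25,27,29,31,32$. Its values there, to two decimals, are $22.40$, $24.01$, $25.11$, $28.48$, $31.91$, $32.60$. So $E<0.14$ on this interval. On $37\le x\le e^4$, (B) gives $E<0.1546$. As $W(4)<0.434$, both cases give $Ee^W<0.2388$.

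### Conclusion

The last column of Table 2 lists the bounds given by (8), (9), (10) and the preceding two paragraphs. Each is smaller than $L$.

**Table 2.**

| $X_0$ | $L$ | $W(X_0)\le$ | bound for $Ee^W$ on $X\ge X_0$ |
|---|---|---|---|
| 3 | 0.2390 | – | 0.23894 |
| 4 | 0.2096 | 0.434 | 0.197 |
| 5 | 0.1326 | 0.483 | 0.126 |
| 6 | 0.08369 | 0.529 | 0.0795 |
| 7 | 0.05275 | 0.571 | 0.0503 |
| 8 | 0.03319 | 0.611 | 0.0318 |
| 9 | 0.02085 | 0.649 | 0.0200 |
| 10 | 0.01309 | 0.685 | 0.0126 |
| 20 | 0.001013 | 0.985 | 0.00054 |
| 1500 | $1.630\cdot10^{-4}$ | 10.913 | $1.623\cdot10^{-4}$ |
| 2000 | $1.100\cdot10^{-5}$ | 12.864 | $1.095\cdot10^{-5}$ |
| 2500 | $1.012\cdot10^{-6}$ | 14.619 | $1.008\cdot10^{-6}$ |
| 3000 | $1.166\cdot10^{-7}$ | 16.230 | $1.162\cdot10^{-7}$ |
| 4000 | $2.517\cdot10^{-9}$ | 19.146 | $2.509\cdot10^{-9}$ |
| 5000 | $8.638\cdot10^{-11}$ | 21.768 | $8.614\cdot10^{-11}$ |
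| $10^4$ | $1.805\cdot10^{-16}$ | 32.460 | $1.769\cdot10^{-16}$ |
| $2\cdot10^4$ | $2.544\cdot10^{-24}$ | 48.461 | $2.508\cdot10^{-24}$ |
| $3\cdot10^4$ | $3.471\cdot10^{-30}$ | 61.296 | $3.440\cdot10^{-30}$ |
| $4\cdot10^4$ | $4.975\cdot10^{-35}$ | 72.424 | $4.925\cdot10^{-35}$ |
| $10^5$ | $4.174\cdot10^{-55}$ | 123.350 | $4.146\cdot10^{-55}$ |
| $5\cdot10^5$ | $1.323\cdot10^{-114}$ | 315.279 | $1.318\cdot10^{-114}$ |
| $10^6$ | $1.416\cdot10^{-153}$ | 472.789 | $1.413\cdot10^{-153}$ |
| $10^8$ | $2.792\cdot10^{-157}$ | – | $10^{-173}$ |

This completes the proof of Theorem 1. ∎
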